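\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\Gammae}{\Gamma_{\!e}}
\newcommand{\Gammah}{\Gamma_{\!h}}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title{Hyperbolic limits of elliptic hypergeometric integrals\\ without convergence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains showed that the elliptic hypergeometric integrals of types $BC_n$
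(I and II) and $A_n$ converge exponentially fast to hyperbolic integrals.
For Type II he assumed an inequality on the parameters which keeps the
integrand localized. We show that the limits exist for all balanced complex
parameters off an explicit family of hyperplanes, even when the integrand is
exponentially large and the hyperbolic integral diverges. We also find the
optimal error term, and expand each integral to all orders in the modular
transforms of the two nomes. The proof combines an expansion valid for
self-dual representations of compact semisimple groups with a vanishing
theorem for hyperbolic integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

The hyperbolic beta integrals of Stokman \cite{Stokman} and of van Diejen
and Spiridonov \cite{vDS} were first connected to their elliptic
counterparts by formal limits. In \cite[Theorems 4.1, 4.3, 4.6]{Limits},
Rains justified these limits for the three families of
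\cite{Transformations}. If $p=e^{2\pi iv\omega_1}$ and
$q=e^{2\pi iv\omega_2}$, and the other parameters tend to $1$ in the same
way, then the normalized elliptic integral $J$ tends to a hyperbolic integral
as $v\to0^+$, at an unspecified exponential rate. His proof shows that the
integrand is concentrated near the identity of the torus. For the Type II
(elliptic Selberg) integral, with $t=e^{2\pi iv\tau}$, this uses the
hypothesis
\begin{equation}\label{eq:conv}
\Im\Bigl(\frac{-(n-1)\tau-\omega_1-\omega_2}{\omega_1\omega_2}\Bigr)>0.
\end{equation}
As Rains points out, when the inequality is reversed the integrand is
exponentially larger elsewhere than it is near the identity. The hyperbolic
integral then diverges.

We show that the limit nevertheless exists, because the large contributions
cancel exactly. Our main result, Theorem \ref{thm:main}, applies to all three
families, in every dimension and with any number of parameters. The
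parameters may be any balanced complex numbers off a locally finite family of
hyperplanes; not even $\Im(\tau)>0$ is needed. With
$\tp=e^{-2\pi i/v\omega_1}$ and $\tq=e^{-2\pi i/v\omega_2}$, we prove that
\[
J\sim\sum_{k,l\ge0}c_{kl}\,\tp^{\,k}\tq^{\,l},
\qquad
J-c_{00}=O\Bigl(\frac{|\tp|+|\tq|}{v+|\omega_1-\omega_2|}\Bigr),
\]
where $c_{00}$ is the analytic continuation of the hyperbolic integral. The
error bound is locally uniform, and it cannot be improved either on or off
the locus $\omega_1=\omega_2$. When the elliptic integral has a product
evaluation, such statements can be read off from the product. For the other
Type II integrals we know of no earlier limit theorem beyond \eqref{eq:conv}.

Rains' method has since been extended to the integrals of supersymmetric gauge
theory. For real $p,q$ and self-dual representations, Ardehali
\cite{Ardehali1,Ardehali2} determined the logarithm of the integral up to
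$O(1)$ by minimizing a piecewise linear function. Ardehali and Hong \cite{AH}
obtained leading asymptotics for complex $\omega_1,\omega_2$ by cutting the
torus into patches. They take real R-charges, which makes $\tau$ a positive
multiple of $\omega_1+\omega_2$, so that \eqref{eq:conv} is automatic. Hwang,
Lee and Yi \cite{HLY} argued on physical grounds that the limit is a sum over
special points of the torus at which the reduced theory has a supersymmetric
vacuum. Morita and Niarchos \cite{MN} conjectured that the hyperbolic integral
of a theory with no such vacuum is zero. Theorems \ref{thm:vanish} and
\ref{thm:general} below are rigorous results of this kind.

Those two general theorems have limitations. We do not treat representations
which are not self-dual. We also prove cancellation only at points satisfying
a nonresonance condition, and we do not know whether that condition can be
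dropped. Neither restriction affects the three families of \cite{Limits}.

The paper is arranged as follows. Section 2 collects the facts we need about
gamma functions and describes the integrand near any point of the torus.
Section 3 shows that an expansion to all exponential orders spreads from any
open set of parameters to the whole parameter space. This lets us choose the
parameters conveniently in the next two sections.

Section 4 writes the elliptic integral as a convergent sum of regularized
hyperbolic integrals attached to the vertices of a hyperplane arrangement, in
the manner of Brion's formula for polytopes \cite{Brion}. Section 5 shows that
these integrals vanish when a certain Dynkin index is small. This criterion
takes the place of the generalized triangle inequalities of \cite{Limits}.
Section 6 assembles the limits and proves that the error term is optimal.

\subsubsection*{Conventions}
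We write $i=\sqrt{-1}$, $e(x)=\exp(2\pi ix)$ and $\N=\{0,1,2,\dots\}$, and
\[
(z;p)=\prod_{k\ge0}(1-p^kz),\quad \theta(z;p)=(z;p)(p/z;p),\quad
\Gammae(z)=\prod_{k,l\ge0}\frac{1-p^{k+1}q^{l+1}/z}{1-p^kq^lz}.
\]
The periods $\omega_1,\omega_2$ always lie in the upper half-plane, and the
index $j$ runs over $\{1,2\}$. We put
\[
\omega=\frac{\omega_1+\omega_2}{2},\qquad \kappa_j=\frac{2\pi i}{\omega_j},
\qquad L=\frac1v .
\]
Thus $\Re(\kappa_j)>0$, $\tp=e^{-\kappa_1L}$ and $\tq=e^{-\kappa_2L}$. The
letters $c$ and $C$ denote positive constants which may change from line to
line. Square roots are principal, and $\vartheta(x)=\{x\}(1-\{x\})$, where
$\{x\}$ is the fractional part of $x$.

\section{Gamma functions and integrands}

Let $\Gammah(u)=\Gammah(u;\omega_1,\omega_2)$ be the hyperbolic gamma
function, normalized as in \cite[\S2]{Limits}. It is symmetric in the periods,
has its poles at $u=-k\omega_1-l\omega_2$ for $k,l\in\N$, and satisfies
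$\Gammah(u)\Gammah(2\omega-u)=1$ and
$\Gammah(u+\omega_2)=2\sin(\pi u/\omega_1)\Gammah(u)$. Define
\begin{align*}
P(u)&=\frac{12(u-\omega)^2-\omega_1^2-\omega_2^2}{24\omega_1\omega_2},\\
R_v(u)&=\frac{(u-\omega)\bigl(v(\omega_1^2+\omega_2^2-4(u-\omega)^2)-2/v\bigr)}
{24\omega_1\omega_2},
\end{align*}
so that $R_v(u)$ is the polynomial $R(vu;v\omega_1,v\omega_2)$ of
\cite{Limits}. Set
\[
g_\epsilon(u)=e(-\epsilon P(u)/2)\Gammah(u)\quad(\epsilon=0,\pm1),\qquad
\Gamma_L(u)=e(-R_v(u))\Gammae(e(vu)).
\]
Note that $\Gamma_L(u)\Gamma_L(2\omega-u)=1$.

We quote three facts. First, by \cite[Corollary 2.3]{Limits},
\begin{equation}\label{eq:gasym}
g_\pm(u)=1+O(e^{-c|u|})\quad\text{as $\Re(u)\to\pm\infty$ with $\Im(u)$ bounded},
\end{equation}
locally uniformly in the periods. Second, Narukawa's product formula
\cite[Theorem 14]{Narukawa} (see also \cite[\S2]{Limits}) reads
\begin{equation}\label{eq:naru}
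\Gamma_L(u)=\prod_{k\in\Z}g_{\sgn k}(u+kL).
\end{equation}
Third, for $\Im(\omega_2/\omega_1)>0$ we have Shintani's formula
\cite{Shintani}
\begin{equation}\label{eq:shintani}
g_-(u)=\frac1{g_+(2\omega-u)}=\frac{(Q_2e^{\kappa_2u};Q_2)}{(e^{\kappa_1u};Q_1)},
\qquad Q_1=e\Bigl(\frac{\omega_2}{\omega_1}\Bigr),\quad
Q_2=e\Bigl(-\frac{\omega_1}{\omega_2}\Bigr).
\end{equation}
In particular, whenever $\omega_1/\omega_2\notin\R$,
\begin{equation}\label{eq:split}
g_\pm(u)=h_1^\pm(e^{\mp\kappa_1u})\,h_2^\pm(e^{\mp\kappa_2u}),
\end{equation}
where the $h_j^\pm$ are meromorphic on $\C$ and equal to $1$ at the origin.

For all periods, the functional equations and \eqref{eq:naru} give
\begin{equation}\label{eq:pair}
\begin{aligned}
\Gammah(2\omega+u)\Gammah(2\omega-u)
 &=\textstyle\prod_j(e^{\kappa_ju/2}-e^{-\kappa_ju/2}),\\
g_+(2\omega+u)g_-(2\omega-u)&=\textstyle\prod_j(1-e^{-\kappa_ju}),\\
\Gamma_L(2\omega+u)\Gamma_L(2\omega-u)
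 &=\textstyle\prod_je^{\kappa_ju/2}\theta(e^{-\kappa_ju};e^{-\kappa_jL}).
\end{aligned}
\end{equation}

Now let $G$ be a compact connected semisimple Lie group of rank $n$, with
maximal torus $\ft/Y$, character lattice $X\subset\ft^*$, root system $\Phi$
and Weyl group $W$. The measure $dx$ gives $\ft/Y$ volume $1$. Let
$V=\bigoplus_rV_r$ be a representation with $V\cong V^*$, and attach a complex
parameter $\mu_r$ to each summand. Let $B$ be the list of weights of $V$, with
multiplicity, and write $\mu_\beta=\mu_r$ if $\beta$ comes from $V_r$. We put
$\Psi=B\sqcup\Phi$, and $\mu_\alpha=2\omega$ for $\alpha\in\Phi$.

Let $\cP$ be the set of $(\omega_1,\omega_2,(\mu_r))$ satisfying the
\emph{balancing condition}
\begin{equation}\label{eq:bal}
\sum_{\beta\in\Psi}(\mu_\beta-\omega)\beta(x)^2=0\qquad(x\in\ft).
\end{equation}
It is a convex open subset of a complex vector space. Let $\cP_+$ be the part
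on which every $\Im(\mu_r)>0$. We assume throughout that $\cP_+$ is nonempty.
Taking imaginary parts in \eqref{eq:bal} then shows that $B$ spans $\ft^*$. It
also shows that $\cP_+$ contains points with any prescribed periods, the
$\mu_r$ being positive multiples of $\omega$.

On $\cP_+$ we define the normalized elliptic integral
\begin{multline}\label{eq:J}
J=e\Bigl(\dim(G)R_v(0)-\sum_{\beta\in B}R_v(\mu_\beta)\Bigr)\\
\times\frac{(p;p)^n(q;q)^n}{|W|}\int_{\ft/Y}
\frac{\prod_{\beta\in B}\Gammae(e(v\mu_\beta+\beta(x)))}
     {\prod_{\alpha\in\Phi}\Gammae(e(\alpha(x)))}\,dx.
\end{multline}
The polynomial $\sum_{\beta\in\Psi}R_v(\mu_\beta+\beta(x))$ does not depend on
$x$. Indeed, its cubic part vanishes because $\Psi=-\Psi$, its quadratic part
by \eqref{eq:bal}, and its linear part by $W$-invariance. The modular
transformation of the Dedekind eta function therefore gives
\begin{equation}\label{eq:JDelta}
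J=\frac{(\tp;\tp)^n(\tq;\tq)^n}{|W|(\sqrt{-\omega_1\omega_2})^n}
\int_{\ft/LY}\Delta(x;L)\,dx,\qquad
\Delta(x;L)=\prod_{\beta\in\Psi}\Gamma_L(\mu_\beta+\beta(x)),
\end{equation}
and $\Delta(x;L)$ is invariant under $W$ and under translation by $LY$.

For $a\in\ft$, let $B_a$, $\Phi_a$, $\Psi_a$ consist of those elements of $B$,
$\Phi$, $\Psi$ which take integer values at $a$. Let $W_a$ be the Weyl group
of $\Phi_a$, and put
\[
\Lambda(a)=\frac{\pi i}{\omega_1\omega_2}
\sum_{\beta\in\Psi}(\mu_\beta-\omega)\vartheta(\beta(a)).
\]
By \eqref{eq:bal} this function is piecewise linear. It is the exponent that
appears in the estimates of \cite{Limits} and \cite{Ardehali1}.

\begin{lem}\label{lem:local}
For each $a\in\ft$ there is an affine function $\ell_a$, independent of $L$,
such that
\begin{equation}\label{eq:local}
\Delta(La+x;L)=e^{L\Lambda(a)+\ell_a(x)}
\prod_{\beta\in\Psi}\ \prod_{t\in\beta(a)+\Z}g_{\sgn t}(\mu_\beta+\beta(x)+tL).
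\end{equation}
It is $W_a$-invariant and holomorphic in the parameters, $\ell_0=0$, and only
finitely many $\ell_a$ occur for bounded $a$. The function
\[
\Delta_a(x)=e^{\ell_a(x)}\prod_{\beta\in\Psi_a}\Gammah(\mu_\beta+\beta(x))
\]
depends only on $a$ modulo $Y$.
\end{lem}

\begin{proof}
By \eqref{eq:naru}, the left side of \eqref{eq:local} divided by the double
product is the exponential of the finite sum
\begin{equation}\label{eq:ell}
\pi i\sum_{\beta\in\Psi}\sum_{k\in\Z}
\bigl(\sgn(\beta(a)+k)-\sgn k\bigr)P\bigl(\mu_\beta+\beta(x)+(\beta(a)+k)L\bigr).
\end{equation}
The terms of degree two in $(x,L)$ cancel between $(\beta,k)$ and
$(-\beta,-k)$. For real $u$ we have
\begin{equation}\label{eq:interp}
\sum_{k\in\Z}(\sgn(u+k)-\sgn k)(u+k)=u^2+\vartheta(u),
\end{equation}
both sides being the piecewise linear interpolation of $u^2$ from the
integers. By \eqref{eq:bal}, the coefficient of $L$ in \eqref{eq:ell} is
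therefore $\Lambda(a)$. What remains is $\ell_a(x)$. By \eqref{eq:gasym},
$\Delta_a(x)$ is the limit of $e^{-L\Lambda(a)}\Delta(La+x;L)$ as
$L\to\infty$. Since $W_a$ fixes $a$ modulo $Y$, the invariance statements
follow.
\end{proof}

\section{Continuation in the parameters}

Meromorphic continuation of elliptic hypergeometric integrals is discussed in
\cite[\S10]{Transformations}. We need a version which comes with a bound as
$L\to\infty$, though a very crude bound will do.

A \emph{relation} among a finite list of weights $\beta_l$ is a nonzero vector
$b$ of nonnegative integers with $\sum_lb_l\beta_l=0$. It is \emph{minimal} if
it is not a sum of two relations. By Gordan's lemma there are only finitely
many minimal relations. Let $\cZ\subset\cP$ be the set on which
\[
\sum_{\beta\in B}b_\beta\mu_\beta\in-\N\omega_1-\N\omega_2
\]
for some minimal relation $b$ among the elements of $B$. This is a locally
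finite union of hyperplanes which misses $\cP_+$. Its complement
$\cP^\circ=\cP\setminus\cZ$ is thus open and connected.

\begin{lem}\label{lem:crude}
The integral $J$ extends meromorphically to $\cP$. On each compact subset of
$\cP^\circ$ it is holomorphic for large $L$, and is uniformly $O(e^{CL})$ for
some $C$.
\end{lem}

\begin{proof}
Let $\Omega$ be a convex, relatively compact open subset of $\cP$ meeting
$\cP_+$, and choose $M\ge0$ with $\Im(\mu_r)\ge-M$ on $\Omega$. A sublist of
$B$ which admits no relation lies in an open half-space. Hence there is a
constant $C_0$ such that
\begin{equation}\label{eq:C0}
\sum_\beta k_\beta\le C_0\Bigl|\sum_\beta k_\beta\beta\Bigr|
\end{equation}
for all nonnegative $k$ supported on such a sublist. Put $M'=C_0(M+1)$.

Let $l$ run over the triples $(\beta,k_1,k_2)$ with $\beta\in B$ and
$0\le k_1,k_2\le N_0$. Put $\beta_l=\beta$ and
$t_l=e(v(\mu_\beta+k_1\omega_1+k_2\omega_2))$. If $N_0$ is large,
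independently of $L$, then
\[
H(x)=\Delta(x;L)\prod_l\bigl(1-t_le(v\beta_l(x))\bigr)
\]
is holomorphic for $|\Im(x)|\le M'$ and parameters in $\Omega$. Moreover
$H=O(e^{CL})$ there. To see this, apply \eqref{eq:local} with $a=\Re(x)/L$,
which we may take to be bounded. For each $\beta$, at most one factor has
$|t|<1/2$. That factor is bounded once its poles have been cancelled by the
new factors or, for a root, by the factor belonging to $-\beta$. The product
of the others is bounded by \eqref{eq:gasym}. Shifting the torus, we conclude
that for $\lambda\in X$,
\[
\widehat H(\lambda):=\int_{\ft/LY}H(x)e(v\lambda(x))\,dx
=O\bigl(e^{CL}e^{-2\pi vM'|\lambda|}\bigr).
\]

On $\Omega\cap\cP_+$ we have $|t_l|<1$, and can expand in geometric series.
Let $b$ run over the minimal relations among the $\beta_l$, and $S$ over the
sets of such relations. In multi-index notation we obtain
\begin{equation}\label{eq:fourier}
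\prod_b(1-t^b)\int_{\ft/LY}\Delta(x;L)\,dx
=\sum_{k\ge0}\epsilon_kt^k\widehat H\Bigl(\sum_lk_l\beta_l\Bigr),
\quad
\epsilon_k=\sum_{S:\ \sum_{b\in S}b\le k}(-1)^{|S|}.
\end{equation}
Call $l$ large if $k_l\ge\sum_bb_l$. If some minimal relation $b^0$ is
supported on large indices, then $\epsilon_k=0$, because adding $b^0$ to $S$
pairs off the terms. Otherwise \eqref{eq:C0} gives
$\sum_lk_l\le C_0|\sum_lk_l\beta_l|+O(1)$. As $|t_l|\le e^{2\pi vM}$, the
$k$th term of \eqref{eq:fourier} is therefore
$O(e^{CL}\exp(-2\pi v\sum_lk_l))$ throughout $\Omega$. So the right side is
holomorphic on $\Omega$, and is $O(e^{CL})$.

Finally, a minimal relation among the $\beta_l$ projects to a minimal relation
among the elements of $B$. On compact subsets of $\Omega\setminus\cZ$ we thus
have $|1-t^b|\ge cv$ for small $v$.
\end{proof}

We next specify what we mean by an asymptotic expansion. Let $U$ be a domain
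in a complex vector space. Let $\lambda_1,\lambda_2,\dots$ be distinct
holomorphic functions on $U$ with $\Re(\lambda_k)\to-\infty$ locally
uniformly, and let $c_k(L)$ be polynomials in $L$ whose coefficients are
meromorphic on $U$. We write
\[
f(L)\sim\sum_kc_k(L)e^{\lambda_kL}\quad\text{on $U$}
\]
if the following holds for every $z\in U$ and every real $A$ different from
all the $-\Re(\lambda_k(z))$. The sum $S(L)$ of the terms with
$\Re(\lambda_k(z))>-A$ is holomorphic near $z$, and $f(L)-S(L)=O(e^{-AL})$
uniformly near $z$. Thus individual terms may have poles where two exponents
collide, provided that these poles cancel in the sum.

\begin{lem}\label{lem:spread}
Suppose that on each compact subset of $U$, the function $f(L)$ is holomorphic
for large $L$ and is $O(e^{CL})$ for some $C$. Let the $\lambda_k$ be as
above, and suppose that $f(L)\sim\sum_kc_k(L)e^{\lambda_kL}$ on some ball in
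$U$. Then the $c_k$ extend meromorphically to $U$, and the expansion holds on
all of $U$. Moreover, $c_k$ is holomorphic at every point where $\lambda_k$
differs from all the other exponents.
\end{lem}

\begin{proof}
Let $U_0$ be a smaller concentric ball, and take any domains with
$U_0\Subset\Omega\Subset\Omega'\Subset U$. Say $f=O(e^{CL})$ on $\Omega'$.
Hadamard's three circles theorem, applied along chains of balls, gives a
$\delta\in(0,1)$ such that
\[
\sup_\Omega|g|\le(\sup_{U_0}|g|)^\delta(\sup_{\Omega'}|g|)^{1-\delta}
\]
for every $g$ holomorphic on $\Omega'$.

Fix $A$. Choose $A_1>|A|$ so that every $\lambda_k$ with
$\Re(\lambda_k)\ge-A$ somewhere on $\Omega$ has $\Re(\lambda_k)>-A_1$
everywhere on $\Omega$. Then choose $A_2$ with
$\delta A_2-(1-\delta)C>A_1+1$, and $r$ with $\Re(\lambda_k)<-A_2-1$ on
$\Omega'$ for $k>r$. Finally choose $h>0$ with
$h|\lambda_k-\lambda_l|<2\pi$ on $\Omega'$ for $k,l\le r$. Let $n_k$ be a
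positive integer exceeding $\deg c_k$, let $Tf(L)=f(L+h)$, and put
$D=\prod_{k\le r}(T-e^{h\lambda_k})^{n_k}$. Then $Df$ is $O(e^{-A_2L})$ on
$U_0$ and $O(e^{CL})$ on $\Omega'$, with the same $C$ as before. Hence
$Df=O(e^{-(A_1+1)L})$ on $\Omega$.

Let $L_0$ range over an interval of length $h$ far to the right, and put
$F(w)=\sum_{m\ge0}f(L_0+mh)w^m$. The estimate on $Df$ shows that
\[
F(w)\prod_{k\le r}(1-we^{h\lambda_k})^{n_k}
\]
is holomorphic and bounded for $|w|<e^{A_1h}$ and parameters in $\Omega$,
uniformly in $L_0$. Suppose that $z\in\Omega$ and that no $\Re(\lambda_k(z))$
equals $-A$. In Cauchy's formula for the $m$th coefficient of $F$, move the
contour out to $|w|=e^{Ah}$. Near $z$, this writes $f(L)$, for $L=L_0+mh$, as
$O(e^{-AL})$ plus a sum of residues. That sum is a difference of two contour
integrals, so is holomorphic near $z$.

The pole $w=e^{-h\lambda_k}$ contributes $e^{\lambda_kL}$ times a polynomial
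in $L$. By the choice of $A_1$ and $h$, the coefficients of this polynomial
are meromorphic on all of $\Omega$, with poles only where $\lambda_k$ meets
another exponent. On $U_0$ the polynomial is $c_k$. It is therefore the
continuation of $c_k$, and in particular does not depend on $L_0$. Since
$\Omega$ and $A$ were arbitrary, the lemma follows.
\end{proof}

\section{Expansion at the vertices}

In this section the parameters lie in $\cP_+$ and
$\omega_1/\omega_2\notin\R$, so that $\Z\kappa_1+\Z\kappa_2$ is a lattice.

The hyperplanes $\beta(a)\in\Z$, for nonzero $\beta\in B$, cut $\ft$ into
compact convex \emph{cells}. Their \emph{vertices} are the points $a$ for
which $B_a$ spans $\ft^*$, and there are finitely many of these modulo $Y$.
Fix $N$ with $Na\in Y$ for all vertices. Put $\cN=(N^{-1}\N)^2$ and
$d\cdot\kappa=d_1\kappa_1+d_2\kappa_2$. The kernels of the nonzero
$\beta\in B_a$ cut $\ft$ into pointed cones, the \emph{chambers} at $a$. A
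primitive vector $\xi\in Y$ on an extreme ray of a chamber is an \emph{edge}
at $a$, and $\partial_\xi\Lambda(a)$ denotes the one-sided derivative along
it.

At a vertex $a$, equations \eqref{eq:local} and \eqref{eq:split} give, for
fixed $x$ and large $L$,
\begin{equation}\label{eq:vertexexp}
\Delta(La+x;L)=\sum_{d\in\cN}e^{(\Lambda(a)-d\cdot\kappa)L}\Delta_{a,d}(x),
\qquad \Delta_{a,d}=\Delta_af_1f_2.
\end{equation}
Here $f_j$, which depends on $a$ and $d_j$, is a $W_a$-invariant finite linear
combination of the functions $e^{\kappa_j\lambda(x)}$ with $\lambda\in X$. We
have $\Delta_{a,0}=\Delta_a$, and for $a=0$ only integral $d$ occur.

To regularize integrals of the $\Delta_{a,d}$, we use analytic continuation in
a linear exponent, as for Euler--Mellin integrals \cite{BFP}. Call a function
$F$ of nonnegative variables $y_k$ \emph{tame} if there are $T>0$ and
$\gamma_k\in\C$ with the following property. For every nonempty set $I$ of
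indices, on the region where $y_k\ge T$ for $k\in I$ and the remaining
variables $y'$ lie in $[0,T]$, we have
\begin{equation}\label{eq:tame}
F=\sum_\lambda F_\lambda(y')\exp\Bigl(\sum_{k\in I}\lambda_k(y_k-T)\Bigr),
\qquad \lambda_k\in\gamma_k-\cN\cdot\kappa,\qquad
\sum_\lambda\sup|F_\lambda|<\infty.
\end{equation}
Products of tame functions are tame. By \eqref{eq:split}, the function
$g_\pm(\mu\pm\sum_kb_ky_k)$ is tame if $\Im(\mu)>0$ and $b_k\in N^{-1}\N$.

If $F$ is tame and continuous, then $\int F\exp(\sum_kz_ky_k)\,dy$ converges
when all $\Re(z_k)$ are sufficiently negative. Integrating \eqref{eq:tame}
term by term produces the factors $-1/(\lambda_k+z_k)$. It therefore continues
the integral meromorphically in $z$, with poles only where $\lambda_k+z_k=0$
for a term which actually occurs.

Let $\cC$ be a chamber at $a$. Each $\beta\in B_a$ has constant sign on $\cC$.
Write $\Gammah=e(\pm P/2)g_\pm$ accordingly; the quadratic exponents then
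cancel between $\beta$ and $-\beta$. Using \eqref{eq:pair} for the roots, we
see that $\Delta_{a,d}$ is tame on any simplicial subcone of $\cC$ generated
by vectors of $N^{-1}Y$. Thus
\[
Z_{a,d}(\cC;\zeta)=\int_\cC\Delta_{a,d}(x)e^{\zeta(x)}\,dx
\]
continues to a meromorphic function of $\zeta\in\ft^*_\C$. If all these
functions are holomorphic at $\zeta=0$, we call $a$ \emph{regular} and put
$Z_{a,d}=\sum_\cC Z_{a,d}(\cC;0)$.

An edge $\xi$ at $a$ is \emph{nonresonant} if the function
$\partial_\xi\Lambda(a)$ on $\cP$ is not an integer combination of $\kappa_1$
and $\kappa_2$. A vertex is nonresonant if all its edges are. A point of
$\cP_+$ is \emph{generic} if $\omega_1/\omega_2\notin\R$ and none of the
functions
\[
\Lambda(a)-\Lambda(a')-d\cdot\kappa,\qquad \partial_\xi\Lambda(a)-d\cdot\kappa
\qquad(d\in N^{-1}\Z^2)
\]
vanishes there without vanishing identically. Here $a,a'$ are vertices and
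$\xi$ is an edge at $a$. Within the locus $\omega_1/\omega_2\notin\R$, the
points which are not generic form a nowhere dense analytic set.

\begin{lem}\label{lem:regular}
Let the parameters be generic. Suppose that each edge $\xi$ at the vertex $a$
satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] The edge $\xi$ is nonresonant.
\item[(ii)] We have $a=0$ and $\xi=\alpha^\vee$ for a root $\alpha$, and
$|\beta(\xi)|\le1$ for all $\beta\in\Psi$ other than the two roots
$\pm\alpha$.
\end{enumerate}
Then $a$ is regular.
\end{lem}

\begin{proof}
Each chamber can be cut into simplicial cones generated by its own edges. So
it suffices to show that the expansion of $\Delta_{a,d}(x+t\xi)$ as
$t\to+\infty$ has no term independent of $t$.

The leading exponent of $\Delta_a(x+t\xi)$ is
\begin{equation}\label{eq:slope}
\ell_a(\xi)-\ell_a(0)+\frac{\pi i}{\omega_1\omega_2}
\sum_{\beta\in\Psi_a}(\mu_\beta-\omega)|\beta(\xi)|.
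\end{equation}
Comparing \eqref{eq:ell} with the one-sided derivatives of \eqref{eq:interp}
shows that this equals $\partial_\xi\Lambda(a)$. Hence all exponents of
$\Delta_{a,d}(x+t\xi)$ lie in $\partial_\xi\Lambda(a)+\Z\kappa_1+\Z\kappa_2$.
This settles case (i).

In case (ii) we may assume $\alpha(x)=0$. Put $t'=L-t$, $w_j=e^{-\kappa_jt}$
and $w_j'=e^{-\kappa_jt'}$, and consider $\Delta(x+t\xi;L)$. The reflection in
$\alpha$ matches each $\beta$ with $\beta(\xi)=1$ to one with $\beta(\xi)=-1$
and the same value of $u=\mu_\beta+\beta(x)$. By \eqref{eq:naru}, this pair
contributes
\[
e\Bigl(\frac{(u-\omega)t}{\omega_1\omega_2}\Bigr)
\prod_{y\in\{t,t'\}}\ \prod_{k\ge0}g_+(u+y+kL)\,g_-(u-y-kL).
\]
By \eqref{eq:split}, the double product is a convergent power series in the
$w_j,w_j'$, symmetric under $w_j\leftrightarrow w_j'$ for each $j$ separately.
So are the factors with $\beta(\xi)=0$, which depend only on the products
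$w_jw_j'$.

The sum of $\beta(x)$ over the pairs is
$\frac12\sum_{\beta\in\Psi}\beta(\xi)\beta(x)$, which is zero by
$W$-invariance. The sum of $\mu_\beta-\omega$ over the pairs is $-4\omega$, by
\eqref{eq:bal} evaluated at $\xi$. The exponential factors thus multiply to
$w_1^2w_2^2$. Combined with the factors for $\pm\alpha$, they give by
\eqref{eq:pair}
\[
\prod_jw_j\theta(w_j^2;w_jw_j')
=\prod_j(w_j-w_j')\,(w_j^2;w_jw_j')\,(w_j'^{\,2};w_jw_j').
\]
So $\Delta(x+t\xi;L)$ is antisymmetric in $w_1,w_1'$, and no monomial contains
these two variables to the same power. Since $\kappa_1/\kappa_2\notin\R$, no
monomial is independent of $t$.
\end{proof}

\begin{prop}\label{prop:brion}
Near a generic point, and for all large $L$,
\[
\int_{\ft/LY}\Delta(x;L)\,dx
=\sum_a\sum_{d\in\cN}c_{a,d}(L)\,e^{(\Lambda(a)-d\cdot\kappa)L},
\]
where $a$ runs over the vertices modulo $Y$. The $c_{a,d}$ are polynomials of
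degree at most $n$ with holomorphic coefficients. The series converges
absolutely and uniformly in the parameters, and is an asymptotic expansion. If
$a$ is regular, then $c_{a,d}(L)=Z_{a,d}$.
\end{prop}

\begin{proof}
Choose representatives of the cells modulo $Y$, and triangulate each of them
without new vertices. Choose $\zeta_0\in\ft^*$ taking distinct values at the
finitely many vertices involved. We multiply the integrand by $e^{\zeta(x)}$,
where $\zeta=\epsilon\zeta_0$ and $0<|\epsilon|\le\epsilon_0$ with
$\epsilon_0$ small.

Consider a simplex with vertices $a_0,\dots,a_n$. Put $x=\sum_ky_ka_k$ and
$L=\sum_ky_k$. We claim that $F(y)=\Delta(x;L)e^{\zeta(x)}$ is tame, locally
uniformly in the parameters. Apply \eqref{eq:local} at an interior point of
the simplex at which no root is integral. Up to the exponential of an affine
function of $y$, this writes $F$ as a product of factors
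\[
g_\pm\Bigl(\mu_\beta+\sum_k(\beta(a_k)+m)y_k\Bigr),\qquad\beta\in\Psi,\ m\in\Z,
\]
together with constants from the zero weights. For $\beta\in B$ the nonzero
coefficients $\beta(a_k)+m$ all have the sign $\pm$, so the factor is tame.
The root factors combine in pairs into finite sums of exponentials, by
\eqref{eq:pair}. For large $|m|$ the factors are $1+O(e^{-c|m|})$ in the norm
$\sum_\lambda\sup|F_\lambda|$. This proves the claim.

Now substitute $y_k=L-\sum_{l\ne k}y_l$ for one index $k$, and compare
\eqref{eq:tame} with \eqref{eq:vertexexp} as $L\to\infty$. By uniqueness of
expansions, the only values of $\lambda_k$ which occur are
\[
\lambda_k=\Lambda(a_k)+\zeta(a_k)-d\cdot\kappa,
\]
and the coefficient of $e^{\lambda_kL}$ is $\Delta_{a_k,d}\,e^\zeta$,
evaluated at $\sum_{l\ne k}y_l(a_l-a_k)$. By genericity, we have
$|\lambda_k-\lambda_l|\ge c|\epsilon|$ whenever $k\ne l$.

For $L>(n+1)T$, the simplex $\sum_ky_k=L$ is covered by the regions in
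\eqref{eq:tame} with $I$ nonempty. Integrating one term over the variables
indexed by $I$ gives
\begin{equation}\label{eq:divdiff}
F_\lambda(y')\sum_{k\in I}
\frac{e^{\lambda_kS}}{\prod_{l\in I\setminus\{k\}}(\lambda_k-\lambda_l)},
\qquad S=L-|I|T-\sum_{l\notin I}y_l.
\end{equation}
Here $L-(n+1)T\le S\le L$. The resulting series is therefore absolutely
convergent, and for $|\epsilon|=\epsilon_0$ the terms with
$\Re(\lambda_k)\le-A$ sum to $O(e^{-AL})$. Now $1/(\lambda_k-\lambda_l)$ is the
regularized integral of $e^{(\lambda_l-\lambda_k)(y_l-T)}$ over $y_l\ge T$. So
after integration over $y'$, the terms with given $k$ and $\lambda_k$ add up
to $e^{\lambda_kL}$ times the regularized integral of
$\Delta_{a_k,d}\,e^\zeta$ over the tangent cone of the simplex at $a_k$.

Summing over the simplices of a cell $\sigma$, whose tangent cone at $a$ is
$\cC_{\sigma,a}$, we find
\[
\int_{L\sigma}\Delta(x;L)e^{\zeta(x)}\,dx
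=\sum_{a\text{ vertex of }\sigma}\ \sum_d
e^{(\Lambda(a)-d\cdot\kappa)L}\,e^{\epsilon\zeta_0(a)L}
Z_{a,d}(\cC_{\sigma,a};\epsilon\zeta_0).
\]
By \eqref{eq:divdiff}, each term has a pole of order at most $n$ at
$\epsilon=0$. Average over the circle $|\epsilon|=\epsilon_0$. The left side
becomes its value at $\epsilon=0$, and the last two factors on the right
become a polynomial in $L$ of degree at most $n$. Finally sum over the chosen
cells. The cones at the vertices in one class modulo $Y$ run exactly once
through the chambers at that vertex, which gives the last assertion.
\end{proof}

\section{Vanishing hyperbolic integrals}

Call a vertex $a$ \emph{deficient} if $\Phi_a$ has an irreducible component,
with highest root $\alpha_0$ and dual Coxeter number $h^\vee$, such that
\begin{equation}\label{eq:def}
\sum_{\beta\in B_a}\beta(\alpha_0^\vee)^2\le4(h^\vee-1).
\end{equation}
For comparison, the same sum over the roots is $4h^\vee$. Put
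\[
K(x,x')=\frac12\sum_{\beta\in B_a}\beta(x)\beta(x').
\]
This form is positive definite and $W_a$-invariant, and it is integral on $Y$
because $B_a=-B_a$.

We begin with a Gaussian integral. The argument is the familiar one behind the
absence of vacua in supersymmetric Chern--Simons theory at small level;
compare \cite{Witten,MN}.

\begin{lem}\label{lem:gauss}
Let $a$ be deficient and $\Im(-1/\omega_1\omega_2)>0$. Let $\ell$ be a
$W_a$-invariant affine function. Let $F_j$ be a $W_a$-antisymmetric finite
combination of functions $e^{\kappa_j\lambda(x)}$, where $\lambda\in\ft^*$ is
integral on the coroots of $\Phi_a$. Then
\[
\int_\ft e\Bigl(-\frac{K(x,x)}{2\omega_1\omega_2}\Bigr)e^{\ell(x)}F_1(x)F_2(x)\,dx=0.
\]
\end{lem}

\begin{proof}
By linearity we may replace $F_1$ by
$\sum_{w\in W_a}\sgn(w)e^{\kappa_1w\lambda}$ and $F_2$ by a single term
$e^{\kappa_2\nu}$. Define $y\in\ft$ by $K(y,\cdot)=\lambda$. Completing the
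square shows that the integral is a multiple of
\[
\sum_{w\in W_a}\sgn(w)\,e(\nu(wy)).
\]
If $\alpha(y)\in\Z$ for some $\alpha\in\Phi_a$, then the terms $w$ and
$ws_\alpha$ cancel.

Suppose there is no such root. Use the affine Weyl group of the component in
\eqref{eq:def} to move $y$ into its open fundamental alcove. The numbers
$K(y,\alpha^\vee)=\frac12\alpha(y)K(\alpha^\vee,\alpha^\vee)$ remain integers,
and they are now positive for the simple roots of that component. Since
$\alpha_0^\vee$ is a sum of $h^\vee-1$ simple coroots and $\alpha_0(y)<1$, we
get
\[
h^\vee-1\le K(y,\alpha_0^\vee)<\tfrac12K(\alpha_0^\vee,\alpha_0^\vee).
\]
This contradicts \eqref{eq:def}.
\end{proof}

In view of Lemma \ref{lem:spread}, it is enough to prove vanishing for
conveniently placed periods.

\begin{thm}\label{thm:vanish}
Let $a$ be a deficient nonresonant vertex. At a generic point with
$0<\arg\omega_1<\arg\omega_2<\pi/8$, we have $Z_{a,d}=0$ for every $d$.
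\end{thm}

\begin{proof}
Zero weights only contribute a constant factor, so we discard them. In
$\Delta_{a,d}$, replace $\Gammah(\mu_\beta+\beta(x))$ by
$\Gammah(s+\mu_\beta+\beta(x))$ for $\beta\in B_a$, and leave all other
factors unchanged. Let $Z(s)$ be the regularized integral of the result over
$\ft$. By \eqref{eq:slope}, the exponents along an edge $\xi$ move by
$\pi is\sum_{\beta\in B_a}|\beta(\xi)|/\omega_1\omega_2$. So $Z(s)$ is
meromorphic on a neighborhood of the half-plane $\Im(s)\ge0$. By nonresonance
it is holomorphic at $0$, with $Z(0)=Z_{a,d}$.

Let $s$ be large, with $\pi/3\le\arg s\le7\pi/8$. All exponents then have
negative real part, so $Z(s)$ is an ordinary integral. Put
$\widetilde Z(s)=Z(s)\prod_{\beta\in B_a}e(P(s+\mu_\beta)/2)$. Since
$\sum_{\beta\in B_a}\beta=0$, we have
\begin{equation}\label{eq:Zs}
\widetilde Z(s)=\int_\ft e\Bigl(-\frac{K(x,x)}{2\omega_1\omega_2}\Bigr)
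e^{\ell(x)}F_1(x)F_2(x)\prod_{\beta\in B_a}g_-(s+\mu_\beta+\beta(x))\,dx,
\end{equation}
where $\ell$, $F_1$, $F_2$ are independent of $s$ and are as in Lemma
\ref{lem:gauss}. Indeed, by \eqref{eq:pair}, $F_j$ is $f_j$ times the Weyl
denominator of $\Phi_a$ evaluated at $\kappa_jx$. We will show that
\begin{equation}\label{eq:decay}
\widetilde Z(s)=O(e^{-c|s|^2}).
\end{equation}
The sector has opening greater than $\pi/2$, so the Phragm\'en--Lindel\"of
principle then forces $\widetilde Z\equiv0$, and hence $Z(0)=0$.

We first bound the integrand. We have
\[
\log|(w;Q)|=\frac{(\log|w|)_+^2}{2\log|1/Q|}+O(1+(\log|w|)_+)
\]
away from the zeros, where $y_+=\max(y,0)$. Apply this to
\eqref{eq:shintani}. As $g_-$ is holomorphic in the upper half-plane, the
maximum principle disposes of the small discs around the zeros. For
$\Im(u)\ge1$ we obtain
\[
\log|g_-(u)|\le\frac{(\Re(\kappa_2u))_+^2}{2\log|1/Q_2|}
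-\frac{(\Re(\kappa_1u))_+^2}{2\log|1/Q_1|}+O(|u|).
\]
Write $\phi_j=\arg\omega_j$, $\varphi=\arg s$, $\sigma_j=\sin\phi_j$ and
$t_j=|s|\sin(\varphi-\phi_j)/\sigma_j$, so that $c|s|\le t_2<t_1$. For $t\ge0$
and fixed $\mu,\mu'$, it follows that
\[
\log\Bigl|e\Bigl(\frac{-t^2}{2\omega_1\omega_2}\Bigr)g_-(s+\mu+t)g_-(s+\mu'-t)\Bigr|
\le\frac{\pi\psi(t)}{|\omega_1\omega_2|\sin(\phi_2-\phi_1)}+O(|s|+t),
\]
where
\[
\psi(t)=-(\sigma_2^2-\sigma_1^2)t^2+\sigma_2^2(t-t_2)_+^2-\sigma_1^2(t-t_1)_+^2.
\]
On $[0,t_2]$ we have $\psi'(t)=-2(\sigma_2^2-\sigma_1^2)t$. Beyond $t_2$ the
derivative is nondecreasing, and its final value is
\[
-2|s|\sin(\phi_2-\phi_1)\sin(\varphi-\phi_1-\phi_2)\le-c|s|.
\]
Hence $\psi(t)\le-c\min(t^2,|s|t)$. Apply this to each pair of opposite
weights, with $t=|\beta(x)|$. Since $B_a$ spans $\ft^*$, the region
$|x|\ge\delta|s|$ contributes $O(e^{-c|s|^2})$ to \eqref{eq:Zs}, for any fixed
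$\delta>0$.

On the remaining region we expand, using \eqref{eq:split}:
\[
\prod_{\beta\in B_a}g_-(s+\mu_\beta+\beta(x))
=\prod_j\sum_{k\ge0}e^{k\kappa_js}\chi_{jk}(x).
\]
Each $\chi_{jk}$ is a $W_a$-invariant finite combination of the
$e^{\kappa_j\lambda(x)}$ with $\lambda\in X$, and
$|\chi_{jk}(x)|\le e^{Ck(1+|x|)}$. In the sector,
$\Re(\kappa_js)\le-c|s|$. So if $\delta$ is small, the $k$th term is at most
$e^{-ck|s|}$ for $|x|\le\delta|s|$. Truncating both sums at $k\le\eta|s|$
therefore costs $O(e^{-c\eta|s|^2})$.

For $|x|\ge\delta|s|$ the truncated product is
$O(\exp(C\eta|x|^2/\delta))$. If $\eta$ is small, this is dominated by the
Gaussian, and we may integrate the truncated expression over all of $\ft$ at a
further cost of $O(e^{-c|s|^2})$. Every term of the resulting finite sum
vanishes by Lemma \ref{lem:gauss}. This proves \eqref{eq:decay}.
\end{proof}

\begin{rem}
The threshold in \eqref{eq:def} is exactly the one at which $Z(s)$ vanishes
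identically. Suppose that $a$ is not deficient and $d=0$. The same argument
shows that $\widetilde Z(s)$ tends to a nonzero multiple of
$\prod_{\alpha>0}\sin(\pi\alpha(y))$, where $K(y,\cdot)$ is half the sum of
the positive roots of $\Phi_a$. Now $0<\alpha(y)<1$ for all these roots, so
$Z(s)\not\equiv0$.
\end{rem}

\section{Hyperbolic limits}

We first record the general result. The group $G$ and the representation $V$
are as in Section 2.

\begin{thm}\label{thm:general}
On all of $\cP^\circ$ there is an asymptotic expansion
\[
J\sim\sum_\lambda c_\lambda(L)e^{\lambda L},\qquad \deg c_\lambda\le n.
\]
Here $\lambda$ runs over the distinct functions $\Lambda(a)-d\cdot\kappa$,
where $d\in\cN$ and $a$ is a vertex which is not both deficient and
nonresonant. Near a generic point the series converges uniformly to $J$ for
large $L$.
\end{thm}

\begin{proof}
Near a generic point with $0<\arg\omega_1<\arg\omega_2<\pi/8$, the expansion
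follows from \eqref{eq:JDelta}, Proposition \ref{prop:brion}, Lemma
\ref{lem:regular} and Theorem \ref{thm:vanish}. Lemmas \ref{lem:crude} and
\ref{lem:spread} extend it to $\cP^\circ$. Near any other generic point it
agrees, by uniqueness of expansions, with the convergent series given by
Proposition \ref{prop:brion}.
\end{proof}

The three families of \cite{Limits}, indexed by $m\ge0$ and $n\ge1$, are the
following cases of \eqref{eq:J}.
\begin{itemize}
\item Type I: $G=Sp(2n)$, and $V$ consists of $2m+2n+4$ copies of $\C^{2n}$,
with parameters $\mu_r$. The balancing condition is
$\sum_r\mu_r=(m+1)(\omega_1+\omega_2)$.
\item Type II: $G=Sp(2n)$, and $V$ consists of $2m+6$ copies of $\C^{2n}$,
with parameters $\mu_r$, and one copy of $\bigwedge^2\C^{2n}$, with parameter
$\tau$. The balancing condition is
$(2n-2)\tau+\sum_r\mu_r=(m+1)(\omega_1+\omega_2)$.
\item Type $A_n$: $G=SU(n+1)$, and $V$ consists of $m+n+2$ copies each of
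$\C^{n+1}$ and its dual, with parameters $\mu_r$ and $\nu_r$. The balancing
condition is $\sum_r(\mu_r+\nu_r)=(m+1)(\omega_1+\omega_2)$.
\end{itemize}
For Type II, the zero weights supply the usual factor $\Gammae(t)^n$, and our
normalizing factor is
\[
e\Bigl((2n^2+n)R_v(0)-2n\sum_rR_v(\mu_r)-n(2n-1)R_v(\tau)\Bigr).
\]
(The factor printed in the arXiv version of \cite[Theorem 4.3]{Limits} omits
the part $e(nR_v(0)-nR_v(\tau))$, which belongs to the constant in front of
the integral.) The other two normalizations are those of \cite{Limits}.

In the symplectic cases the excluded set $\cZ$ is easy to locate. The nonzero
weights have the form $\pm e_k$ or $\pm e_k\pm e_l$. Given a relation, match
each occurrence of $e_k$ with an occurrence of $-e_k$. This cuts the relation
into paths and cycles, each of which is again a relation. So for a minimal
relation, $\sum_\beta b_\beta\mu_\beta$ is either a positive multiple of
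$\tau$ or of the form $\mu_r+\mu_s+l\tau$ with $l\in\N$. For $\Im(\tau)>0$, we
thus exclude only points with
$\mu_r+\mu_s\in-\N\tau-\N\omega_1-\N\omega_2$, at which the contour of
\cite{Limits} is pinched. For Type I, omit $\tau$. In all three cases,
$\cP^\circ$ contains the parameters allowed in \cite{Limits}.

\begin{thm}\label{thm:main}
Let $J$ be the normalized integral of Type I, Type II or Type $A_n$, for any
$m\ge0$ and $n\ge1$.
\begin{enumerate}
\item[(a)] On all of $\cP^\circ$, as $v\to0^+$,
\[
J\sim\sum_{k,l\in\N}c_{kl}\,\tp^{\,k}\tq^{\,l}.
\]
The coefficients are independent of $v$ and meromorphic on $\cP^\circ$, and
they are holomorphic wherever $\omega_1/\omega_2\notin\Q$. At points of
$\cP_+$ with $\omega_1/\omega_2\notin\R$, the series converges to $J$ for
small $v$.
\item[(b)] The function $c_{00}$ is holomorphic on $\cP^\circ$, and is the
analytic continuation of the hyperbolic integral
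\[
\frac1{|W|(\sqrt{-\omega_1\omega_2})^n}\int_\ft
\frac{\prod_{\beta\in B}\Gammah(\mu_\beta+\beta(x))}
     {\prod_{\alpha\in\Phi}\Gammah(\alpha(x))}\,dx.
\]
Uniformly on compact subsets of $\cP^\circ$,
\[
J-c_{00}=O\Bigl(\frac{|\tp|+|\tq|}{v+|\omega_1-\omega_2|}\Bigr).
\]
\item[(c)] With $o$ in place of $O$, this estimate fails at every point
outside a proper analytic subset of $\cP^\circ$. It also fails at every point
of the locus $\omega_1=\omega_2$ outside a proper analytic subset of that
locus.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For Type I, the only vertex modulo $Y$ is the origin, and its edges are
the $\pm e_k$. For Type $A_n$, the only vertex is again the origin, and its
edges are the $e_k-e_l$. All of these edges satisfy condition (ii) of Lemma
\ref{lem:regular}.

For Type II, a vertex lies in $(\frac12\Z)^n$, since otherwise the coordinates
congruent to $\pm y$, for some $y\notin\frac12\Z$, could be moved without
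leaving any hyperplane. Let $k$ be the number of coordinates which are not
integers. For the same reason $k\ne1$ at a vertex. For any point of
$(\frac12\Z)^n$ with $k$ such coordinates, the balancing condition gives
\begin{equation}\label{eq:Lk}
\Lambda=\Lambda_k:=-\frac{\pi i}{\omega_1\omega_2}\,
k\bigl(\omega_1+\omega_2+(k-1)\tau\bigr).
\end{equation}
The nonzero elements of $B_a$ form a root system $D_k\times B_{n-k}$. An edge
$\xi$ thus has entries $0$ and $\pm1$, and is supported in one of the two
blocks. The function $\Lambda$ is linear on the segment from $a$ to
$a+\xi/2$, so $\partial_\xi\Lambda(a)=2(\Lambda_{k'}-\Lambda_k)$ for some
$k'\ne k$. This depends on $\tau$ unless $\{k,k'\}=\{0,1\}$. Hence every edge
is nonresonant except the edges $\pm e_l$ at the origin, and these satisfy
condition (ii).

If $k\ge2$, then $\Phi_a$ has a component $C_k$, with $h^\vee=k+1$. The left
side of \eqref{eq:def} is $4(k-1)$, so $a$ is deficient.

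In all three cases, then, the origin is regular at generic points, and every
other vertex is deficient and nonresonant. Near the point used in the proof of
Theorem \ref{thm:general}, we therefore have
\[
J=\frac{(\tp;\tp)^n(\tq;\tq)^n}{|W|(\sqrt{-\omega_1\omega_2})^n}
\sum_{d\in\N^2}Z_{0,d}\,\tp^{\,d_1}\tq^{\,d_2}.
\]
Lemmas \ref{lem:crude} and \ref{lem:spread} extend this expansion to
$\cP^\circ$. The exponents $-k\kappa_1-l\kappa_2$ can collide only if
$\omega_1/\omega_2\in\Q$. Convergence near generic points is part of Theorem
\ref{thm:general}. It extends to the other points of $\cP_+$ with
$\omega_1/\omega_2\notin\R$ by the maximum principle, applied on a small disc
whose boundary consists of generic points.

(b) The exponent $0$ never meets another exponent, so $c_{00}$ is holomorphic,
and it is the limit of $J$. On $\cP_+$, subject to \eqref{eq:conv} for Type
II, this limit is the hyperbolic integral by
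\cite[Theorems 4.1, 4.3, 4.6]{Limits}.

To bound the error, fix a point of $\cP^\circ$ and take $A$ slightly larger
than $\min_j\Re(\kappa_j)$ there. The partial sum then contains $c_{00}$ and
one or both of $c_{10}\tp$ and $c_{01}\tq$. Nearby, the remainder is
$o(|\tp|+|\tq|)$. If $\omega_1\ne\omega_2$, the retained exponents meet no
others, so their coefficients are holomorphic and we are done. If
$\omega_1=\omega_2$, write
\begin{equation}\label{eq:confl}
c_{10}\tp+c_{01}\tq=(c_{10}+c_{01})\,\tq
+(\kappa_2-\kappa_1)c_{10}\cdot\frac{\tp-\tq}{\kappa_2-\kappa_1}.
\end{equation}
The left side is holomorphic for all large $L$, and the last fraction equals
$L\tq$ on the diagonal. Using two values of $L$, we see that $c_{10}+c_{01}$
and $(\kappa_2-\kappa_1)c_{10}$ are holomorphic. The last fraction is at most
$(|\tp|+|\tq|)\min(L,|\kappa_2-\kappa_1|^{-1})$ in modulus, which gives the
bound.

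(c) By the argument for (b) and symmetry in the periods, it suffices to show
that $(\kappa_2-\kappa_1)c_{10}$ does not vanish identically on
$\omega_1=\omega_2$. Imposing $\mu_r+\mu_s=2\omega$, or $\mu_r+\nu_r=2\omega$
for Type $A_n$, cancels two parameters in \eqref{eq:JDelta} and lowers $m$ by
one. So we may assume $m=0$.

For $m=0$, the elliptic integrals evaluate to $\prod_u\Gammae(e(vu))$
\cite{Transformations}, where $u$ runs over the following list:
\[
\begin{array}{ll}
\text{Type I:}&\mu_r+\mu_s\quad(r<s);\\
\text{Type II:}&(k+1)\tau,\quad k\tau+\mu_r+\mu_s\quad(0\le k<n,\ r<s);\\
\text{Type }A_n\text{:}&\mu_r+\nu_s,\quad\sum_{s\ne r}\mu_s,\quad\sum_{s\ne r}\nu_s.
\end{array}
\]
Thus $J=e(b_1L+b_2/L)\prod_u\Gamma_L(u)$, with $b_1,b_2$ holomorphic in the
parameters. Now $c_{00}\not\equiv0$, since the hyperbolic integrand has
constant sign when all parameters are imaginary (with $\mu_r=\nu_r$ for Type
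$A_n$). So for general parameters, both $J$ and $\prod_u\Gamma_L(u)$ tend
exponentially fast to nonzero limits. This forces $b_1=b_2=0$.

Reading off the coefficient of $\tp$ from \eqref{eq:naru} and
\eqref{eq:shintani}, we obtain
\[
c_{10}=\frac{\prod_u\Gammah(u)}{\sin(\pi\omega_2/\omega_1)}
\sum_u\sin\frac{2\pi(u-\omega)}{\omega_1}.
\]
Fix $\omega_1=\omega_2$. Let $u_0=\mu_0+\mu_1$, or $u_0=\mu_0+\nu_0$ for Type
$A_n$. For no other $u$ in the list is $u_0+u$ or $u_0-u$ constant on the
balanced parameters. By linear independence of exponentials, the sum of sines
is not identically zero. So $c_{10}$ has a simple pole along
$\omega_1=\omega_2$, as required.
\end{proof}

\begin{rem}
By \eqref{eq:Lk}, the condition \eqref{eq:conv} says precisely that
$\Re(\Lambda_n)<0$. When it is reversed, the Type II integrand near
$z=(-1,\dots,-1)$ has size $e^{L\Re(\Lambda_n)}$, and its growth rate can be
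made arbitrarily large by varying $\tau$. Theorem \ref{thm:main} shows that no
term of this order appears in the integral.
\end{rem}

\begin{rem}
For other integrals a convergence condition is indispensable. Take $G=SU(2)$,
and let $V$ consist of the adjoint representation, with parameter $\tau$, and
at least one copy of $\C^2$. The vertex corresponding to $-1\in G$ is
nonresonant but not deficient, and there
$\Lambda=-2\pi i\tau/\omega_1\omega_2$. Its leading coefficient is not
identically zero, by the remark after Theorem \ref{thm:vanish}. Hence $J$
grows exponentially for general parameters with
$\Im(-\tau/\omega_1\omega_2)<0$.
\end{rem}

\end{document}
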